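\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{fact}[theo]{Fact}
\newtheorem{rem}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\tS}{\widetilde{\mathbf{S}}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Ulam's problem beyond Lie groups}
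\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monod and Thom have recently solved Ulam's problem: every Lie group acts faithfully on a countable set. We show that the corresponding statement for groups of cardinality at most the continuum, definable in o-minimal expansions of real closed fields, is independent of ZFC.

By refining the o-minimal Jordan--Chevalley decomposition, we prove that such a group acts faithfully on a countable set if and only if its ind-definable Levi subgroup does. This is the case when the Levi subgroup is linear, when the field has cardinality at most $\aleph_1$, and when the field has no uncountable well-ordered subset. In the opposite direction, if a non-linear Levi subgroup embeds in a Polish group, then the ordering of the field is induced by an analytic relation. Hence in the Cohen model there is a semialgebraic group of cardinality continuum that embeds in no Polish group.
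\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{countably representable} if it acts faithfully on a countable set, that is, if it embeds in $\Sym(\N)$ as an abstract group. Such a group has cardinality at most $\cont$. Schreier and Ulam observed in 1935 that $(\R,+)$ is an example, and Ulam \cite[II.7]{Ul} later asked about all connected Lie groups. The main known answers are as follows.

\begin{fact}\label{fact:known}
The following groups are countably representable:
\begin{enumerate}
\item abelian groups of cardinality at most $\cont$ \cite{dB};
\item subgroups of $\GL_n(K)$, for any field $K$ with $|K|\le\cont$ \cite{Th,Ka};
\item second countable real Lie groups \cite{MT}.
\end{enumerate}
\end{fact}

Part (3) was proved by Monod and Thom in October 2026. Earlier, Monod \cite{Mo} had treated nilpotent Lie groups, and Conversano and Monod \cite{CM} had reduced the problem to simple ones.

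In parts (1) and (2) only the cardinality matters, whereas part (3) concerns one particular field. Over an arbitrary real closed field $K$, the counterparts of Lie groups are the groups definable in o-minimal expansions of $K$. This paper settles Ulam's problem for them:
\begin{quote}
\emph{Is every definable group of cardinality at most $\cont$ countably representable?}
\end{quote}
We have not found the question posed in print in this generality. As far as we know, the answer was unknown even for the following groups.

\begin{ex}\label{ex:mp}
The double cover of $\SL_2(\R)$ can be written as $\Z/2\Z\times\SL_2(\R)$, with product twisted by a $2$-cocycle that is semialgebraic without parameters. Over any real closed field $K$ the same formula defines the \emph{metaplectic group} $\Mp_2(K)$. It is a semialgebraic central extension of $\SL_2(K)$ by $\Z/2\Z$, elementarily equivalent to $\Mp_2(\R)$.
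\end{ex}

Our starting point is the Jordan--Chevalley decomposition of Conversano \cite{Con}. A definably connected group is a product $NTS$, where $N$ is normal and torsion-free, $T$ is a $0$-Sylow of the solvable radical, and $S$ is a Levi subgroup commuting with $T$. The subgroup $S$ need not be definable, but it is \emph{ind-definable}: a countable directed union of definable sets. The tool behind the decomposition is Frattini's argument for $0$-Sylow subgroups. We use that argument to split $N$ further, into a normal unipotent group and a nilpotent group commuting with $TS$ (Proposition~\ref{prop:decomposition}). This isolates $S$ as the only possible obstruction.

The group $S$ is a quotient of the o-minimal universal cover of $\bS(K)$, for a simply connected semisimple algebraic group $\bS$. We call $S$ \emph{linear} if the quotient map factors through $\bS(K)$ (Definition~\ref{dfn:linear}). Over $\R$ this is the usual notion.

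\begin{theo}\label{theo:reduction}
Let $G$ be a definable group with $|G|\le\cont$, and let $S$ be an ind-definable Levi subgroup of $G^0$. Then $G$ is countably representable if and only if $S$ is. In particular, $G$ is countably representable whenever $S$ is linear.
\end{theo}

The last statement covers solvable groups and definably compact groups. For non-linear Levi subgroups the ordering of $K$ becomes relevant. An ordered field is \emph{short} if it has no strictly increasing sequence of length $\omega_1$. Archimedean fields, the Hahn field $\R((t^{\Q}))$ and the field of transseries are short (see \cite{AD}).

\begin{theo}\label{theo:positive}
Suppose $K$ is the union of a well-ordered chain of short real closed subfields. This holds if $K$ is short, and also if $|K|\le\aleph_1$. Then every group definable in an o-minimal expansion of $K$ is countably representable.
\end{theo}

Some condition on the ordering is necessary, because the ordering can be recovered from any embedding in a Polish group.

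\begin{theo}\label{theo:obstruction}
Let $G$ be a definable group such that the Levi subgroups of $G^0$ are not linear. Suppose $G$ embeds, as an abstract group, in a Polish group $\Pi$. Then there are an injection $j\colon K\to\Pi$ and an analytic set $D\subseteq\Pi^2$ such that
\[
a<b\iff (j(a),j(b))\in D\qquad\text{for all } a,b\in K.
\]
\end{theo}

Together with a theorem of Kunen, these results answer the question.

\begin{cor}\label{cor:independence}
\leavevmode
\begin{enumerate}
\item Under the continuum hypothesis, every definable group of cardinality at most $\cont$ is countably representable.
\item The following holds after adding $\aleph_2$ Cohen reals to a model of the continuum hypothesis. There are real closed fields $K$ of cardinality $\cont$ with a strictly increasing $\omega_2$-sequence. For any such $K$ and any group $G$ definable in an o-minimal expansion of $K$, the following are equivalent:
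\begin{enumerate}
\item[(i)] $G$ is countably representable;
\item[(ii)] $G$ embeds in a Polish group;
\item[(iii)] the Levi subgroups of $G^0$ are linear.
\end{enumerate}
In particular, $\Mp_2(K)$ embeds in no Polish group.
\end{enumerate}
Therefore, if ZFC is consistent, it does not decide Ulam's problem for definable groups, or even for semialgebraic groups.
\end{cor}

For $K=\R$, Theorem~\ref{theo:positive} is a special case of \cite{MT}, and we claim no novelty there. Our proofs do not use \cite{MT}. Theorem~\ref{theo:reduction} is the o-minimal counterpart of the reduction in \cite{CM}. The use of Puiseux series goes back to \cite{Th}, and the way we separate finitely generated subgroups by a valuation is from \cite{Mo}. Lemma~\ref{lem:paths} adapts Hausdorff's method of filling countable gaps between germs of functions \cite{Ha}, which is applied to short fields in \cite{AD}.

\medskip
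Section 2 collects elementary facts on subgroups of countable index. In Section 3 we refine the Jordan--Chevalley decomposition, and in Section 4 we deduce Theorem~\ref{theo:reduction}. Theorem~\ref{theo:positive} is proved in Section 5. Section 6 contains the proofs of Theorem~\ref{theo:obstruction} and Corollary~\ref{cor:independence}.

\medskip
Throughout, $\M$ is an o-minimal expansion of a real closed field $K$, and \emph{definable} means definable in $\M$ with parameters. An infinite definable group has cardinality $|K|$. We write $k$ for the field of real algebraic numbers, viewed inside both $K$ and $\R$. The $k$-semialgebraic sets are those definable without parameters in the language of ordered fields.

\section{Subgroups of countable index}

\begin{fact}\cite[\S2]{Mo}\label{fact:basic}
A group is countably representable if and only if it has a countable family of subgroups of countable index with trivial intersection. The property passes to subgroups and to countable direct products. A group with a countably representable subgroup of countable index is countably representable.
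\end{fact}

\begin{lem}\label{lem:criteria}
A group $G$ is countably representable in each of the following cases.
\begin{enumerate}
\item There are subgroups $V_n\trianglelefteq H_n\le G$, $n\in\N$, such that each $H_n$ has countable index, each $H_n/V_n$ is countably representable, and $\bigcap_nV_n=\{1\}$.
\item $G$ is a quotient of a countably representable group by a finite normal subgroup.
\item $G=AP$, where $A$ is central, $|A|\le\cont$, $P$ is countably representable and $A\cap P$ is countable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Fact~\ref{fact:basic}, each $V_n$ is a countable intersection of subgroups of countable index in $H_n$, hence in $G$.

(2) Some subgroup of countable index meets the finite normal subgroup trivially. Its image in $G$ is countably representable and has countable index.

(3) Embed $A\cap P$ in a countable divisible abelian group, extend the embedding to a homomorphism on $A$, and let $A'$ be the kernel. Then $A'P\cong A'\times P$ has countable index in $G$. It is countably representable by Fact~\ref{fact:known}(1).
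\end{proof}

The next lemma is implicit in \cite{Th} and \cite[\S3]{Mo}.

\begin{lem}\label{lem:filtration}
If $|K|\le\cont$, there is a decreasing sequence $(L_n)_{n\in\Z}$ of $\Q$-subspaces of $K$, with union $K$ and intersection $\{0\}$, such that:
\begin{enumerate}
\item $1\in L_0$, $L_mL_n\subseteq L_{m+n}$, and $K/L_n$ is countable;
\item $\GL_d(L_0)$ has countable index in $\GL_d(K)$;
\item a finitely generated subgroup of $K^d$ meets $L_n^d$ trivially for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The field of Puiseux series over $\overline{\Q}$ is algebraically closed and has cardinality $\cont$, so $K$ embeds in it. Let $L_n$ consist of the elements of $K$ of valuation at least $n$. A Puiseux series has finitely many terms of exponent less than $n$, which gives (1).

For $g\in\GL_d(K)$ choose $r\in\N$ such that $g\inv$ has entries in $L_{-r}$. Label $g$ by $r$ and by its entries modulo $L_{r+1}$. There are countably many labels. If $g$ and $g'$ have the same label, then $g\inv g'-1=g\inv(g'-g)$ has entries in $L_1$, so $g\inv g'\in\GL_d(L_0)$. This proves (2).

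Finally, if $W\subseteq K^d$ is a finite-dimensional $\Q$-subspace, the decreasing subspaces $W\cap L_n^d$ have zero intersection, so they are eventually zero.
\end{proof}

\begin{fact}[Mal'cev correspondence, see {\cite[Ch.~10]{Kh}}]\label{fact:malcev}
Let $U$ be a torsion-free divisible nilpotent group. The set $U$ carries the structure of a nilpotent Lie algebra over $\Q$. Its sum $a+b$ and bracket $\{a,b\}$ are given by fixed expressions in products and rational powers. Divisible subgroups are the subalgebras, divisible normal subgroups are the ideals, and the correspondence respects quotients and homomorphisms. Conjugation by $a$ is $\exp(\ad a)$. Two elements commute if and only if their bracket vanishes, and then their product is their sum.
\end{fact}

We write $U^+$ for the additive group of this Lie algebra. If $U$ is definable, so are the sum and the bracket.

\begin{lem}\label{lem:index}
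A subalgebra $\Lambda$ of countable index in $U^+$ has countable index in the group $U$.
\end{lem}

\begin{proof}
Let $Z=Z(U)$. The two group laws agree on $Z$, so $\Lambda\cap Z$ has countable index in $Z$. By induction on the nilpotency class, $\Lambda Z/Z$ has countable index in $U/Z$.
\end{proof}

\section{A refined Jordan--Chevalley decomposition}

In this section $G$ is a definably connected group with Lie algebra $\mathfrak g$. We write $R$ for its solvable radical and $N$ for its maximal normal definable torsion-free subgroup. Recall that a definable group is a \emph{$0$-group} if all its proper definable subgroups have coset spaces of Euler characteristic zero, and that a \emph{$0$-Sylow} is a maximal $0$-subgroup. Every $0$-group is abelian and definably connected. Every torsion-free definable group is definably connected and divisible (see \cite[\S2]{Con}).

\begin{fact}\cite[Theorems 1.1, 1.2]{CP}\label{fact:levi}
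Each semisimple subalgebra of $\mathfrak g$ is the Lie algebra of a unique ind-definable semisimple subgroup of $G$. The maximal such subgroups $S$, called \emph{ind-definable Levi subgroups}, are conjugate and satisfy $G=RS$. The center $Z(S)$ is finitely generated and contains $R\cap S$.
\end{fact}

\begin{fact}\cite[Theorem 1.4, Lemma 1.9, Proposition 5.1, Corollary 5.2]{Con}\label{fact:JC}
\begin{enumerate}
\item For each ind-definable Levi subgroup $S$ there is a $0$-Sylow $T$ of $R$ centralizing $S$, with $R=NT$ and $G=NTS$.
\item (Frattini's argument.) If $H$ is a normal definable subgroup of $G$ and $A$ is a $0$-Sylow of $H$, then $G=N_G(A)H$.
\item A normal $0$-subgroup of a definably connected group is central.
\item $R/N$ is central in $G/N$.
\end{enumerate}
\end{fact}

Results on ind-definable groups are often stated in a saturated model. The subgroup $S$ is defined over the parameters of $G$ and of $\Lie(S)$, so one obtains the same results in $\M$ by taking $\M$-points.

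We use the Lie correspondence of \cite[\S2]{PPS}, in particular the following.

\begin{fact}\label{fact:lie}
The Lie algebra of the kernel or image of a definable homomorphism is the kernel or image of its differential. Moreover:
\begin{enumerate}
\item $G$ is its only definable subgroup with Lie algebra $\mathfrak g$.
\item $\ker\Ad=Z(G)$, $\Lie(Z(G))$ is the center of $\mathfrak g$, and $\Lie(R)$ is the radical of $\mathfrak g$.
\item The stabilizer in $G$ of a subspace $W\subseteq\mathfrak g$ has Lie algebra $\{X:[X,W]\subseteq W\}$.
\item If $X\subseteq G$ normalizes a definable subgroup $H$, then $C_H(X)$ is definable, and its Lie algebra is the space of $\Ad(X)$-fixed vectors in $\Lie(H)$.
\end{enumerate}
\end{fact}

Fix $S$ and $T$ as in Fact~\ref{fact:JC}(1). Let $C=C_N(TS)$, let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak c=\Lie(C)$, and put
\[
Q=\{g\in C:\Ad(g)\mathfrak h=\mathfrak h\}.
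\]

\begin{lem}\label{lem:supplement}
The group $Q$ is definable, torsion-free and nilpotent. If $F\le N$ is a normal definable subgroup of $G$ with $[G,R]\subseteq F$, then $N=FQ$.
\end{lem}

\begin{proof}
As a definable subgroup of $N$, the group $Q$ is torsion-free, hence definably connected. Since $\mathfrak h$ is self-normalizing in $\mathfrak c$, we have $\Lie(Q)=\mathfrak h$. This Lie algebra is nilpotent, so $Q$ is nilpotent, by Fact~\ref{fact:lie}(2) and induction on dimension.

Since $R/F$ is central in $G/F$, the definable subgroup $FT$ is normal in $G$, and $T$ is a $0$-Sylow of it. Frattini's argument gives $G=N_G(T)F$. Hence $G=N_G(T)^0F$, because $G$ is definably connected. By Fact~\ref{fact:JC}(3), $N_G(T)^0$ centralizes $T$. Therefore
\[
N=F\,C_N(T).
\]

Write $\mathfrak n$, $\mathfrak f$, $\mathfrak n_1$, $\mathfrak s$ for the Lie algebras of $N$, $F$, $C_N(T)$, $S$. The group $S$ normalizes $F$ and $C_N(T)$. By Weyl's theorem, $\mathfrak f\cap\mathfrak n_1$ has an $\mathfrak s$-invariant complement $W$ in $\mathfrak n_1$. The stabilizer of $W$ in $G$ is definable and its Lie algebra contains $\mathfrak s$. By the existence and uniqueness in Fact~\ref{fact:levi}, this stabilizer contains $S$. Now $S$ acts trivially on $\mathfrak n/\mathfrak f$, so it fixes $W$ pointwise. Thus $W\subseteq\mathfrak c$ and $\mathfrak n=\mathfrak f+\mathfrak c$.

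Finally $\mathfrak c=\mathfrak h+[\mathfrak c,\mathfrak c]$, and $[\mathfrak c,\mathfrak c]\subseteq\mathfrak f$ because $N/F$ is abelian. So $\mathfrak n=\mathfrak f+\mathfrak h$, and $N=FQ$.
\end{proof}

Call a definable group a \emph{vector group} if it is definably isomorphic to some $(K^d,+)$. By o-minimality $(K,+)$ has no nontrivial proper definable subgroup, so definable subgroups of $K^d$ are subspaces. Applying this to graphs, definable homomorphisms between vector groups are $K$-linear. Hence definable subgroups and definable homomorphic images of vector groups are vector groups. In a definable abelian group the sum of two vector subgroups is a vector group, so there is a largest vector subgroup.

The next observation is related to Fr\'econ's linearity theorem \cite{Fr}.

\begin{lem}\label{lem:vector}
Let a definably connected group $H$ act definably by automorphisms on a torsion-free definable abelian group $A$, with fixed subgroup $A^H$. Then $A/A^H$ is a vector group. For every $g\in H$, the subgroup $(g-1)A$ is a vector group.
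\end{lem}

\begin{proof}
The group $\Sigma=A\rtimes H$ is definably connected. For $a\in A$, the map $\Ad(a)$ is the identity on $\Lie(A)$ and on $\Lie(\Sigma)/\Lie(A)$. So $a\mapsto\Ad(a)-1$ is a definable homomorphism from $A$ to the vector group of endomorphisms of $\Lie(\Sigma)$. Its kernel is $A\cap Z(\Sigma)=A^H$. The second statement follows because $g-1$ factors through $A/A^H$.
\end{proof}

\begin{prop}\label{prop:decomposition}
There is a normal definable nilpotent subgroup $V\le N$ of $G$ such that:
\begin{enumerate}
\item $R=VQT$ and $G=VQTS$, where $Q$, $T$ and $S$ centralize one another;
\item $V^+$ is a vector group;
\item $(Q/Z(Q))^+$ is a vector group, and the bracket of $Q$ takes its values in $V$.
\end{enumerate}
In particular, $G$ acts $K$-linearly on $V^+$, and the brackets of $V$ and $Q$ induce $K$-bilinear maps on these vector groups.
\end{prop}

\begin{proof}
Fix a composition series of the $G$-module $\mathfrak g$. By Fact~\ref{fact:lie} it is also a composition series of the $\mathfrak g$-module $\mathfrak g$. Let $F$ be the group of elements of $N$ acting trivially on all its factors. Then $F$ is definable, normal and torsion-free. It is nilpotent, because $\Ad(F)$ is unipotent and $\ker\Ad$ is central.

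The ideal $[\mathfrak g,\Lie(R)]$ annihilates every finite-dimensional simple $\mathfrak g$-module \cite[Ch.~I, \S5.3]{Bou}. So on each composition factor the image of $R$ is central in the image of $G$. Together with Fact~\ref{fact:JC}(4), this gives $[G,R]\subseteq F$. By Lemma~\ref{lem:supplement}, $N=FQ$.

Let $V$ be the largest vector subgroup of $F^+$. It is invariant under $G$. By Lemma~\ref{lem:vector},
\begin{equation}\label{eq:central}
gag\inv-a\in V\qquad\text{for all } g\in G,\ a\in F.
\end{equation}
For $a\in F$, the operator $\ad a$ is the logarithm of conjugation by $a$. So \eqref{eq:central} shows that all brackets of $F$ lie in $V$. Hence $V$ is an ideal, and thus a normal subgroup of $G$. By \eqref{eq:central} again, $F/V$ is central in $G/V$.

Apply Lemma~\ref{lem:vector} to the action of $Q$ on $Q^+$ by conjugation. It shows that $(Q/Z(Q))^+$ is a vector group. The quotient $Q/(Q\cap F)$ is abelian, so the bracket of $Q$ takes values in $Q\cap F$. For $a\in Q$, the image of $b\mapsto\{a,b\}$ is a definable homomorphic image of $(Q/Z(Q))^+$ inside $F^+$. It is therefore contained in $V$. This proves (2) and (3), and shows that $[Q,Q]\subseteq V$.

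We now have $G=FQTS$ and $R=FQT$. The groups $Q$, $T$, $S$ centralize one another, $T$ is abelian, $Q$ is abelian modulo $V$, and $F$ is central modulo $V$. Hence $[G,R]\subseteq V$. A second application of Lemma~\ref{lem:supplement} gives $N=VQ$, and (1) follows.
\end{proof}

\section{Reduction to Levi subgroups}

We first recall the standard description of ind-definable semisimple groups. It combines \cite[\S2]{CP}, the classification of semisimple definable groups \cite{PPS}, o-minimal covering theory \cite{EE,EJP}, and the semialgebraic cocycles of \cite[\S8]{HPP}.

\begin{fact}\label{fact:covers}
Let $\bS$ be a simply connected semisimple linear algebraic group over $k$. Then $\bS(\R)$ is connected. Put $\pi=\pi_1(\bS(\R))$, a finitely generated abelian group.
\begin{enumerate}
\item The universal covering of $\bS(\R)$ has a section $\sigma$, with $\sigma(1)=1$, that is continuous on each piece of a finite $k$-semialgebraic partition. The associated cocycle $h\colon\bS(\R)^2\to\pi$ has finite image and $k$-semialgebraic fibers.
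\item For every real closed field $K$, the set $\tS(K)=\pi\times\bS(K)$, with product
\[
(p,x)(q,y)=(p+q+h(x,y),\,xy),
\]
is the o-minimal universal cover of $\bS(K)$. Continuous lifts of continuous $k$-semialgebraic maps have a $\pi$-coordinate with finite image and $k$-semialgebraic fibers, so they extend to every $K$.
\item Every ind-definable semisimple group $S$ is a quotient $\tS(K)/\Gamma$, for some $\bS$ as above and some central subgroup $\Gamma$. The image of $\Gamma$ in $\bS(K)$ is finite.
\end{enumerate}
\end{fact}

We identify $\tS(\R)$ with the universal covering Lie group by $(p,x)\mapsto p\,\sigma(x)$.

\begin{dfn}\label{dfn:linear}
The group $S=\tS(K)/\Gamma$ is \emph{linear} if $\pi\subseteq\Gamma$.
\end{dfn}

\begin{proof}[\textbf{Proof of Theorem \ref{theo:reduction}}]
If $G$ is countably representable, so is its subgroup $S$. If $S$ is linear, it is a quotient of $\bS(K)$ by a finite subgroup, so it is countably representable by Fact~\ref{fact:known}(2) and Lemma~\ref{lem:criteria}(2).

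It remains to show that $G$ is countably representable when $S$ is. By Fact~\ref{fact:basic} we may assume that $G$ is infinite and definably connected. Then $|K|\le\cont$. Write $G=VQTS$ as in Proposition~\ref{prop:decomposition}, identify
\[
V^+=K^d,\qquad (Q/Z(Q))^+=K^e,
\]
and let $(L_n)$ be as in Lemma~\ref{lem:filtration}.

The brackets give three $K$-bilinear maps: $K^d\times K^d\to K^d$ from $V$, and $K^e\times K^e\to K^d$ and $K^e\times K^e\to K^e$ from $Q$. Choose $m\in\N$ such that all their structure constants lie in $L_{-m}$. For $n\ge m$, put $V_n=L_n^d\subseteq V$, and let $Q_n$ be the preimage of $L_n^e$ in $Q$.

Since $L_{2n-m}\subseteq L_n$, both $V_n$ and $Q_n$ are $\Q$-subalgebras, and $\{Q_n,Q_n\}\subseteq V_n$. By Fact~\ref{fact:malcev} and Lemma~\ref{lem:index}, they are subgroups of countable index in $V$ and $Q$ respectively, and
\[
[Q_n,Q_n]\subseteq V_n.
\]
The group $S\cap V\subseteq Z(S)$ is finitely generated and abelian, so it is a finitely generated subgroup of $V^+$. By Lemma~\ref{lem:filtration}(3), after increasing $m$ we have $S\cap V_n=\{1\}$ for all $n\ge m$.

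Let $G_*$ be the group of elements of $G$ acting on $V^+$ by a matrix in $\GL_d(L_0)$. It has countable index in $G$ and normalizes each $V_n$. Since $Q$, $T$ and $S$ centralize one another,
\[
H_n=V_n\,(Q_n\cap G_*)(T\cap G_*)(S\cap G_*)
\]
is a subgroup in which $V_n$ is normal. The group $G/V$ is a quotient of $Q\times T\times S$, so $H_nV$ has countable index in $G$. Also $H_n\cap V\supseteq V_n$ has countable index in $V$. Hence $H_n$ has countable index in $G$.

Let $A$ and $P$ be the images in $H_n/V_n$ of $(Q_n\cap G_*)(T\cap G_*)$ and of $S\cap G_*$. Then $H_n/V_n=AP$, and $A$ is central. The group $P$ is isomorphic to $S\cap G_*$, so it is countably representable. Every element of $A\cap P$ is the image of an element of $R\cap S$, so $A\cap P$ is countable. By Lemma~\ref{lem:criteria}(3), $H_n/V_n$ is countably representable. Since $\bigcap_{n\ge m}V_n=\{1\}$, Lemma~\ref{lem:criteria}(1) completes the proof.
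\end{proof}

\section{Short fields}

To handle non-linear Levi subgroups, we replace the elements of a transcendence basis of $K$ by real paths. Paths that agree up to some time will give elements in the same coset of a subgroup of countable index.

A continuous function $[0,\infty)\to\R$ is \emph{polygonal} if its graph over each $[0,n]$, $n\in\N$, is a finite union of segments with rational endpoints. For each $n$, polygonal functions have only countably many restrictions to $[0,n]$.

\begin{dfn}\label{dfn:approx}
The field $K$ is \emph{approximable} if it has a transcendence basis $B$ over $k$, and polygonal functions $t\mapsto b(t)$ for $b\in B$, with the following property. For every finite tuple $u$ from $B$ and every $k$-semialgebraic set $X$,
\begin{equation}\label{eq:approx}
u\in X(K)\ \Longrightarrow\ u(t)\in X(\R)\ \text{ for all large } t.
\end{equation}
\end{dfn}

Distinct elements of $B$ receive distinct functions, so an approximable field has cardinality at most $\cont$.

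\begin{lem}\label{lem:paths}
If $K$ is the union of a well-ordered chain of short real closed subfields, then $K$ is approximable.
\end{lem}

\begin{proof}
By extending transcendence bases along the chain, we obtain a well-ordered transcendence basis $B$ such that, for each $b\in B$, the real closure $K_b\subseteq K$ of $k(b':b'<_Bb)$ is short. We define the functions by recursion along this well-order, preserving \eqref{eq:approx}. Suppose they are defined for the predecessors of $b$.

Each $a\in K_b$ can be written as $\varphi(u)$, where $u$ is a tuple of distinct predecessors of $b$ and $\varphi$ is a $k$-semialgebraic function. Since $u$ is algebraically independent, $\varphi$ is continuous on an open $k$-semialgebraic set containing $u$. So $a(t)=\varphi(u(t))$ is defined and continuous for large $t$. By \eqref{eq:approx}, its germ at $+\infty$ depends only on $a$. Moreover, every $k$-semialgebraic condition satisfied by a tuple from $K_b$ is satisfied by the corresponding functions for large $t$.

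As $K_b$ is short, there are sequences $l_0\le l_1\le\cdots$ cofinal in $\{a\in K_b:a<b\}$ and $r_0\ge r_1\ge\cdots$ coinitial in $\{a\in K_b:a>b\}$. If one of these sets is empty, take the corresponding terms to be $-\infty$ or $+\infty$. Choose natural numbers $m_0<m_1<\cdots$ such that, on $[m_j,\infty)$, the functions below are defined and continuous and satisfy
\[
l_0(t)\le\cdots\le l_j(t)<r_j(t)\le\cdots\le r_0(t).
\]
Let $y_j$ be a continuous function on $[m_j,\infty)$ lying strictly between $l_j$ and $r_j$. On $[m_{j+1},m_{j+2}]$, pass from $y_j$ to $y_{j+1}$ by convex combinations. This gives a continuous function lying strictly between $l_j$ and $r_j$ on $[m_{j+1},m_{j+2}]$, for every $j$. These intervals are compact, so there is a polygonal function $b(t)$ with the same property. Then $l_j(t)<b(t)<r_j(t)$ for all $t\ge m_{j+1}$.

It follows that, for each $a\in K_b$, the sign of $b(t)-a(t)$ is eventually the sign of $b-a$. Let $P(u,Z)$ be a polynomial in $Z$ whose coefficients are polynomials over $k$ in predecessors $u$ of $b$. Over $K_b$ it factors into a constant, monic linear factors, and monic quadratic factors of negative discriminant. This factorization holds for the corresponding functions at all large $t$. Hence $P(u(t),b(t))$ eventually has the sign of $P(u,b)$. Thus \eqref{eq:approx} is preserved.
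\end{proof}

\begin{prop}\label{prop:split}
Let $K$ be approximable, and let $\bS$ and $\pi$ be as in Fact~\ref{fact:covers}. Then $\tS(K)$ has a subgroup $H$ of countable index with $H\cap\pi=\{1\}$.
\end{prop}

\begin{proof}
Fix $B$ and the functions from Definition~\ref{dfn:approx}. By a \emph{chart} we mean a map
\[
f\colon O\to\tS(\R),\qquad f(x)=(p,\varphi(x)),
\]
where $O\subseteq\R^r$ is open and $k$-semialgebraic, $p\in\pi$, and $\varphi\colon O\to\bS(\R)$ is a real-analytic $k$-semialgebraic map with image in a single piece of the partition in Fact~\ref{fact:covers}(1). We allow $r=0$. There are countably many charts. Each is a continuous lift of a real-analytic map, so it is real-analytic. Each also defines a map $O(K)\to\tS(K)$.

Every $g\in\tS(K)$ equals $f(u)$ for some chart $f$ and some tuple $u\in O(K)$ of distinct elements of $B$. Indeed, the image of $g$ in $\bS(K)$ is $\varphi(u)$ for a $k$-semialgebraic map $\varphi$. There is a $k$-semialgebraic cell decomposition such that, on each cell, $\varphi$ is Nash and takes values in a single piece \cite{BCR}. The algebraically independent tuple $u$ lies in an open cell.

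A \emph{generator of level $n\in\N$} is an element $f(u)\inv f(v)\in\tS(K)$, where $f$ is a chart with domain $O\subseteq\R^r$, and $u,v\in B^r\cap O(K)$ satisfy
\[
u(t)=v(t)\ \text{ for } t\le n,\qquad u(t),v(t)\in O\ \text{ for } t\ge n.
\]
The inverse of a generator is a generator. Let $H$ be the set of finite products of generators of all levels.

For each $g$, write $g=f(u)$ as above. By \eqref{eq:approx}, choose $n$ with $u(t)\in O$ for all $t\ge n$. Label $g$ by $f$, $n$ and the restriction of $u(t)$ to $[0,n]$. There are countably many labels, and if $g$ and $g'$ have the same label then $g\inv g'$ is a generator. So $H$ has countable index.

Now let $z\in H\cap\pi$, say
\[
z=\prod_{i=1}^s f_i(u_i)\inv f_i(v_i),
\]
where the $i$-th factor has level $n_i$ and $f_i$ has domain $O_i$. Let $B_0$ be the finite set of elements of $B$ occurring in the tuples $u_i,v_i$. For $x\in\R^{B_0}$, write $x_{u_i}$ and $x_{v_i}$ for the corresponding tuples of coordinates. Let $\xi(t)=(b(t))_{b\in B_0}$, a continuous path in $\R^{B_0}$.

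List the distinct levels as $N_1>\cdots>N_l$, and put $N_0=\infty$ and $N_{l+1}=0$. For $0\le j\le l$, define
\begin{align*}
E_j&=\{x\in\R^{B_0}: x_{u_i}=x_{v_i}\text{ whenever } n_i\ge N_j\},\\
\Omega_j&=\{x\in E_j: x_{u_i},x_{v_i}\in O_i\text{ whenever } n_i<N_j\},\\
w_j(x)&=\prod_{i\,:\,n_i<N_j}f_i(x_{u_i})\inv f_i(x_{v_i})\qquad(x\in\Omega_j),
\end{align*}
with the factors in their original order. Then $E_j$ is a linear subspace, $\Omega_j$ is open in $E_j$, and $w_j\colon\Omega_j\to\tS(\R)$ is real-analytic. By the definition of a generator, $\xi(t)\in\Omega_j$ for every real $t$ with $N_{j+1}\le t\le N_j$. Let $C_j$ be the connected component of $\Omega_j$ containing this part of the path. We show by induction that $w_j$ is constantly $z$ on $C_j$.

The set $X=\{x\in\Omega_0:w_0(x)=z\}$ is $k$-semialgebraic, by Fact~\ref{fact:covers}(1). The tuple $(b)_{b\in B_0}$ lies in $X(K)$ and is algebraically independent, so it lies in the interior of $X(K)$. By \eqref{eq:approx}, $\xi(t)$ lies in the interior of $X$ for large $t$. The identity theorem for real-analytic maps gives $w_0=z$ on $C_0$.

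Suppose $w_j=z$ on $C_j$, with $j<l$. The set $C_j\cap E_{j+1}$ is an open subset of $\Omega_{j+1}$ containing $\xi(N_{j+1})$. On this set the factors of level $N_{j+1}$ are trivial, so $w_{j+1}=w_j=z$ there. By the identity theorem, $w_{j+1}=z$ on $C_{j+1}$.

Finally, $w_l$ is the empty product. Hence $z=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theo:positive}}]
A field of cardinality at most $\aleph_1$ is the union of a well-ordered chain of countable real closed subfields, so it satisfies the hypothesis. In general, Lemma~\ref{lem:paths} shows that $K$ is approximable, and so $|K|\le\cont$.

By Theorem~\ref{theo:reduction}, it is enough to treat $S=\tS(K)/\Gamma$ as in Fact~\ref{fact:covers}(3). Let $H$ be given by Proposition~\ref{prop:split}. It embeds in the linear group $\bS(K)$, so it is countably representable, and $H\cap\Gamma$ is finite. By Lemma~\ref{lem:criteria}(2), the image of $H$ in $S$ is countably representable. This image has countable index, so $S$ is countably representable.
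\end{proof}

\section{An obstruction}

Non-linearity is always witnessed by $\SL_2$. This is known (see \cite{Ad}), and we include the argument for convenience.

\begin{lem}\label{lem:sl2}
Let $\bS$ and $\pi$ be as in Fact~\ref{fact:covers}. Then $\pi$ is generated by the images of $\pi_1(\SL_2(\R))$ under the homomorphisms $\SL_2\to\bS$ defined over $k$.
\end{lem}

\begin{proof}
Choose over $k$ a Cartan involution $\theta$ and a maximally compact $\theta$-stable maximal torus. There is a system of simple roots permuted by $\theta$ \cite[VI.8]{Kn}. The compact part of the torus is a maximal torus of a maximal compact subgroup. So $\pi$ is generated by the loops given by $\theta$-fixed cocharacters. As $\bS$ is simply connected, these cocharacters are generated by the $\alpha^\vee$ with $\alpha=\theta\alpha$ simple, and the $\alpha^\vee+\theta\alpha^\vee$ with $\alpha\ne\theta\alpha$ simple.

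If $\alpha$ and $\theta\alpha$ are orthogonal, the loop $\alpha^\vee+\theta\alpha^\vee$ lies in a subgroup $\SL_2(\mathbb C)$ and is null-homotopic. If they are distinct and not orthogonal, then $\alpha^\vee+\theta\alpha^\vee$ is the coroot of the $\theta$-fixed root $\alpha+\theta\alpha$. Finally, the loop given by the coroot of a $\theta$-fixed root lies in the corresponding subgroup of rank one. That subgroup is defined over $k$, and is either $\mathrm{SU}(2)$, which is simply connected, or $\SL_2$.
\end{proof}

We need some identities in $\widetilde{\SL}_2(K)$. Let $x(a)$ and $y(a)$ be the lifts of the one-parameter groups
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\a&1\end{pmatrix}.
\]
For $a\ne0$ put $w(a)=x(a)y(-1/a)x(a)$. Put $c=w(1)^2$, and $d(m)=w(m)w(1)\inv$ for integers $m\ge1$. Then:
\begin{enumerate}
\item[(a)] $w(a)\,x(K)\,w(a)\inv=y(K)$;
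\item[(b)] $d(m)x(a)d(m)\inv=x(a)^{m^2}$ and $d(m)\inv y(a)d(m)=y(a)^{m^2}$;
\item[(c)] $w(a)^2=c$ for $a>0$, and $w(a)^2=c\inv$ for $a<0$;
\item[(d)] $c^2$ generates the kernel of $\widetilde{\SL}_2(K)\to\SL_2(K)$.
\end{enumerate}
By Fact~\ref{fact:covers}(2) it suffices to check these over $\R$. There (a) and (b) follow from the matrix identities and uniqueness of lifts. For (c), the element $w(a)^2$ is a lift of $-I$ depending continuously on $a$, and $w(-a)=w(a)\inv$. For (d), along the path $x(s)y(-s)x(s)$, $0\le s\le1$, the first column $(1-s^2,-s)$ makes a quarter turn. So $w(1)$ is the standard lift of a rotation by a right angle.

\begin{proof}[\textbf{Proof of Theorem \ref{theo:obstruction}}]
Let $S=\tS(K)/\Gamma$ be a Levi subgroup of $G^0$, so that $\pi\not\subseteq\Gamma$. By Lemma~\ref{lem:sl2} and Fact~\ref{fact:covers}(2), there is a homomorphism
\[
\widetilde{\SL}_2(K)\longrightarrow S\longrightarrow\Pi
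\]
that does not kill $c^2$. From now on $x(a)$, $y(a)$, $w(a)$, $d(m)$ and $c$ denote the images in $\Pi$. Thus $c\ne c\inv$.

Let $X$ and $Y$ be the closures of $x(K)$ and $y(K)$. They are abelian groups normalized by each $d(m)$. By (b) and continuity,
\[
d(m)\,u\,d(m)\inv=u^{m^2}\quad(u\in X),\qquad d(m)\inv v\,d(m)=v^{m^2}\quad(v\in Y).
\]

We claim that an element $v\in Y$ normalizing $X$ is trivial. Conjugation by $d(m)$ is a power map on $X$, so it commutes with every automorphism of $X$. Hence $v$ and $v^{m^2}=d(m)\inv v\,d(m)$ induce the same automorphism of $X$. Taking $m=2,3$, we see that $v^3$ and $v^8$ centralize $X$, and therefore so does $v$. As $v$ also centralizes $Y$, it commutes with each $d(m)\in\langle X,Y\rangle$. So $v=v^4=v^9$, and $v=1$, as claimed.

Define
\[
A=\{u\in X:\ \exists v\in Y\ \text{ with } (uvu)X(uvu)\inv=Y\ \text{ and } (uvu)^2=c\}.
\]
The conditions on the pair $(u,v)$ are closed, so $A$ is analytic. We show that
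\begin{equation}\label{eq:positive}
x(a)\in A\iff a>0.
\end{equation}

If $a>0$, then $v=y(-1/a)$ is a witness, by (a) and (c). Conversely, let $u=x(a)\in A$, with witness $v$. If $a=0$, then $vXv\inv=Y$, so $X=Y$. The claim then gives $Y=\{1\}$ and $c=1$, a contradiction. So $a\ne0$. Put $v_0=y(-1/a)$. Both $uvu$ and $uv_0u=w(a)$ conjugate $X$ onto $Y$. Therefore
\[
(uv_0u)\inv(uvu)=u\inv(v_0\inv v)u
\]
normalizes $X$. Since $u\in X$, the element $v_0\inv v\in Y$ normalizes $X$, and the claim gives $v=v_0$. Hence $w(a)^2=c$. By (c) and $c\ne c\inv$, we conclude that $a>0$. This proves \eqref{eq:positive}.

Put $j(a)=x(a)$ and $D=\{(u,u')\in\Pi^2:u\inv u'\in A\}$. Then $D$ is analytic, and $(j(a),j(b))\in D$ if and only if $a<b$. In particular, $j$ is injective.
\end{proof}

\begin{fact}[Kunen \cite{Ku}, see {\cite[Lemma 2.6]{EK}}]\label{fact:kunen}
After adding $\aleph_2$ Cohen reals to a model of the continuum hypothesis, $\cont=\aleph_2$ and the following holds. If $D$ is an analytic binary relation on a Polish space, there is no sequence $(p_\alpha)_{\alpha<\omega_2}$ such that $(p_\alpha,p_\beta)\in D$ exactly when $\alpha<\beta$.
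\end{fact}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:independence}}]
(1) If $G$ is infinite, then $|K|=|G|\le\aleph_1$ and Theorem~\ref{theo:positive} applies.

(2) By compactness and the L\"owenheim--Skolem theorem, there is a real closed field of cardinality $\aleph_2=\cont$ with a strictly increasing $\omega_2$-sequence. Let $K$ be any such field. The implication (i)$\Rightarrow$(ii) holds because $\Sym(\N)$ is Polish. The implication (ii)$\Rightarrow$(iii) follows from Theorem~\ref{theo:obstruction} and Fact~\ref{fact:kunen}. The implication (iii)$\Rightarrow$(i) is Theorem~\ref{theo:reduction}. Finally, $\Mp_2(K)=\widetilde{\SL}_2(K)/\langle c^4\rangle$ is its own Levi subgroup, and it is not linear.
\end{proof}

\begin{rem}
In the Cohen model, $\Mp_2(K)$ and $\Mp_2(\R)$ are elementarily equivalent and have the same cardinality, but only the second is countably representable. So a solution of Ulam's original problem has to use more about $\R$ than that it is a real closed field of cardinality $\cont$. In Section 5 the additional property is shortness.
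\end{rem}

\begin{rem}
Two questions are left open. Our proof of Theorem~\ref{theo:reduction} uses Lie algebras, so it does not cover o-minimal structures that do not expand a field. Also, we do not know whether approximability of $K$ is necessary for $\Mp_2(K)$ to be countably representable.
\end{rem}

\end{document}
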